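# The resonance widths of a Helmholtz resonator with an arbitrary neck

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an asymptotic formula for the resonance widths of a Dirichlet Helmholtz resonator in any dimension, assuming only that the volume of the neck tends to zero. For the ground state, the width is, on a logarithmic scale, the square of the probability that Brownian motion escapes from the cavity. For curved necks of variable cross-section we compute the exponent, the power of the radius and the leading constant, also at multiple eigenvalues and at nodal points. For such necks we also prove an exponential lower bound for every resonance coming from the cavity, with no hypothesis on the eigenvalue or the eigenfunction.

## 1. Introduction and results

Let $n\ge2$. The *cavity* $\mathcal C$ and the *exterior* $\mathcal E$ are smooth connected open subsets of $\mathbb R^n$ with disjoint closures, such that $\mathcal C$ and $\mathbb R^n\setminus\mathcal E$ are bounded. The *wall* is $W=\mathbb R^n\setminus(\overline{\mathcal C}\cup\overline{\mathcal E})$. Put $\Gamma_-=\partial\mathcal C$, $\Gamma_+=\partial\mathcal E$ and $\Gamma=\Gamma_-\cup\Gamma_+$. The unit normal $\nu$ points into $\mathcal C\cup\mathcal E$.

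A *resonator* is a family of connected open sets $\Omega_\varepsilon\supset\mathcal C\cup\mathcal E$ whose *neck* $N_\varepsilon=\Omega_\varepsilon\setminus(\mathcal C\cup\mathcal E)$ has volume tending to $0$ as $\varepsilon\to0$. Its *mouths* are $M_\pm=\Gamma_\pm\cap\Omega_\varepsilon$. We write $\|f\|_M$ for the supremum of $|f|$ on $M_-\cup M_+$.

A number $\rho$ near the positive axis is a *resonance* if $-\Delta u=\rho u$ has a nonzero outgoing solution with $\chi u\in H^1_0(\Omega_\varepsilon)$ for all $\chi\in C_c^\infty(\mathbb R^n)$. Its *width* is $|\operatorname{Im}\rho|=-\operatorname{Im}\rho$.

Fix a Dirichlet eigenvalue $\lambda_0$ of $\mathcal C$, with eigenspace $X$ and real orthonormal basis $v_1,\dots,v_m$. If $m=1$ we write $u_0=v_1$. Exactly $m$ resonances tend to $\lambda_0$, counted as zeros of the determinant in Section 2.2. The problem is to find their widths.

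### 1.1. Known results

Hislop and Martinez [HM] proved exponential upper bounds for thin tubular necks. Martinez and Nédélec [MN] proved a matching lower bound for a straight neck, under conditions on its exit and for $n\le12$. The best results I know are those of Duyckaerts, Grigis and Martinez [DGM1, DGM2]:
$$\varepsilon\log|\operatorname{Im}\rho|\to-2\alpha L .$$
Here the neck is a straight cylinder of length $L$ and section $\varepsilon\omega$, and $\alpha^2$ is the first eigenvalue of $\omega$. The eigenvalue $\lambda_0$ must be simple, and the neck must avoid the nodal set of $u_0$.

For a related self-adjoint problem on two half-spaces joined by a straight tube, the exact size of the transmitted eigenfunction was found in [AFT]. Neumann resonators and holes in infinitely thin walls, where there is no exponential tunnelling, are treated in [G, H].

The results below replace the logarithmic limit by an asymptotic formula, allow arbitrary necks, and cover multiple eigenvalues and nodal points.

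### 1.2. Arbitrary necks

Fix a large ball $\mathbb B$. Fix also a closed disc $\mathbb D\not\ni0$ centred at $\lambda_0$, of radius at most $1/4$, containing no other eigenvalue of $\mathcal C$ and no resonance of $\mathcal E$.

For $z\in\mathbb D$ and a distribution $\phi$ on $\Gamma_+$, let $K_+(z)\phi$ be the outgoing solution of $-\Delta u=zu$ in $\mathcal E$ with boundary value $\phi$. Its flux
$$F_z(\phi)=\operatorname{Im}\int_{\partial\mathbb B}\overline{K_+(z)\phi}\;\partial_rK_+(z)\phi$$
is a Hermitian form whose kernel is smooth on $\Gamma_+\times\Gamma_+$ and depends smoothly on $z$. Put $F=F_{\lambda_0}$. By Rellich's uniqueness theorem and the connectedness of $\mathcal E$,
$$F(\phi)>0\quad\text{for every distribution }\phi\ne0.\tag{1}$$

Let $U=\{x\in\mathcal C\cup\mathcal E:\operatorname{dist}(x,\Gamma)<r\}$ and $D=N_\varepsilon\cup U$. Fix $\Lambda\ge\lambda_0+2$. By the Faber–Krahn inequality we can fix $r$ so small that $U$ is smooth and the first Dirichlet eigenvalue of $D$ is at least $2\Lambda$ for small $\varepsilon$.

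Let $G_z(x,y)$ be the Dirichlet Green function of $-\Delta-z$ in $D$, extended by zero. Define
$$T_{+-}(z)f=\int_{\Gamma_-}G_z(\cdot,y)f(y)\,dy\,\Big|_{\Gamma_+},\qquad \tau(\lambda)=\int_{\Gamma_+}\int_{\Gamma_-}G_\lambda(x,y)\,dy\,dx .$$
Finally, let $\mathbf P_\varepsilon$ be the probability that Brownian motion started at a fixed point $x_0\in\mathcal C$ reaches $\partial\mathbb B$ before $\partial\Omega_\varepsilon$.

**Theorem A.** *Consider any resonator and any resonance $\rho\to\lambda_0$. Put $\lambda=\operatorname{Re}\rho$. Let $v$ be the orthogonal projection on $X$ of a resonant state restricted to $\mathcal C$, normalized by $\|v\|=1$. Then*
$$|\operatorname{Im}\rho|=F\big(T_{+-}(\lambda)\partial_\nu v\big)+o\big(\tau(\lambda)^2\|\partial_\nu v\|_M^2\big).\tag{2}$$
*One may replace $\lambda$ by $\lambda_0$ if $|\rho-\lambda_0|\log\tau(\lambda_0)\to0$. If $\lambda_0$ is simple, the following hold.*

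1. *If $M_-$ and $M_+$ shrink to points $p$ and $q$, then*
$$|\operatorname{Im}\rho|=\big(F(\delta_q)\,|\partial_\nu u_0(p)|^2+o(1)\big)\,\tau(\lambda)^2 .$$
2. *If $\partial_\nu u_0\ge c>0$ on $M_-$, as is always the case for the ground state, then*
$$|\operatorname{Im}\rho|\asymp\tau(\lambda)^2\qquad\text{and}\qquad|\operatorname{Im}\rho|=\mathbf P_\varepsilon^{\,2+o(1)}.$$
*For $n=2$ one even has $|\operatorname{Im}\rho|\asymp\mathbf P_\varepsilon^2$.*

Here and below, $\partial_\nu v$ is set equal to $0$ on $\Gamma_+$. No regularity of the neck is needed. It may branch, have many components, or be a crack or a system of pores.

### 1.3. Smooth necks

Let $\gamma:[-s_0,L+s_0]\to\mathbb R^n$ be a smooth embedded unit-speed arc. Assume that it lies in $\mathcal C$ for $s<0$, in $W$ for $0<s<L$, and in $\mathcal E$ for $s>L$, and that it crosses $\Gamma$ transversally at $p=\gamma(0)$ and $q=\gamma(L)$. Choose a parallel orthonormal normal frame $e_i(s)$, and write $\gamma''=\sum k_ie_i$.

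Let $\omega_s\subset\mathbb R^{n-1}$ be the images of a smooth bounded connected domain under a smooth family of diffeomorphisms. A resonator with a *smooth neck* is
$$\Omega_\varepsilon=\mathcal C\cup\mathcal E\cup\Big\{\gamma(s)+\varepsilon\sum\eta_ie_i(s):\ -s_0<s<L+s_0,\ \eta\in\omega_s\Big\}.$$

Let $\alpha_1(s)<\alpha_2(s)\le\cdots$ be the square roots of the Dirichlet eigenvalues of $\omega_s$. Let $\varphi_{j,s}$ be orthonormal eigenfunctions, with $\varphi_s=\varphi_{1,s}>0$. Put
$$\alpha=\alpha_1,\qquad S(s)=\int_0^s\alpha,\qquad S=S(L),\qquad\bar\eta(s)=\int_{\omega_s}\eta\,\varphi_s^2\,d\eta .$$

**The junctions.** Magnifying $\Omega_\varepsilon$ by $1/\varepsilon$ at $p$ gives in the limit
$$J_-=\mathbb H\cup(\mathbb R_t\times\omega_0),\qquad\mathbb H=\{x\cdot\nu(p)>0\},$$
where $t=s/\varepsilon$. For a polynomial $P$ on $\partial\mathbb H$, let $V_P$ be the finite-energy Dirichlet solution in $J_-$ of $-\Delta V_P=P\,\delta_{\partial\mathbb H}$. For large $t$,
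$$V_P=\sum_jc_j(P)\,e^{-\alpha_j(0)t}\varphi_{j,0}(\eta).\tag{3}$$
Put $c_-(P)=c_1(P)$. Define $J_+$ and $c_+$ in the same way at $q$, with $t=(L-s)/\varepsilon$. By the maximum principle, $c_\pm(P)>0$ if $P\neq 0$ is nonnegative on the mouth of $J_\pm$. Set
$$A=2\sqrt{\alpha(0)\alpha(L)}\;c_+(1)\,\exp\int_0^L\alpha\,k\cdot\bar\eta\,ds>0 .$$
The form $Q(P,P')=\int_{J_-}\nabla V_P\cdot\nabla\overline{V_{P'}}$ is an inner product on polynomials.

**The eigenspace.** Let $X_d$ consist of those $v\in X$ for which $\partial_\nu v$ vanishes at $p$ to order at least $d$ along $\Gamma_-$. Put $Y_d=X_d\ominus X_{d+1}$. Then $X=\bigoplus_d Y_d$ (see Section 3.3).

For $w\in Y_d$, let $P_w$ be the degree $d$ Taylor term of $\partial_\nu w$ at $p$. Let $\widetilde P_w$ be the component of $P_w$ that is $Q$-orthogonal to all $P_{w'}$ with $w'\in Y_{d'}$, $d'<d$. Define a positive definite operator $Q_d$ on $Y_d$ by
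$$\langle Q_dw,w\rangle=Q(\widetilde P_w,\widetilde P_w).$$
If $\lambda_0$ is simple, $\widetilde P_{u_0}$ is just the leading Taylor term of $\partial_\nu u_0$.

**Theorem B.** *For a smooth neck, the $m$ resonances near $\lambda_0$ are labelled by the pairs $(d,\mu)$, where $\mu$ runs through the eigenvalues of $Q_d$ with multiplicity, so that*
$$\rho=\lambda_0-(\mu+o(1))\,\varepsilon^{n+2d}.$$
*If $\mu$ is a simple eigenvalue of $Q_d$, with unit eigenvector $w$, then*
$$|\operatorname{Im}\rho|=\Big(A^2F(\delta_q)\,|c_-(\widetilde P_w)|^2+o(1)\Big)\,\varepsilon^{2n+2d}\,e^{-2S/\varepsilon}.\tag{4}$$
*If $\mu$ is multiple, every sequence $\varepsilon\to0$ has a subsequence along which (4) holds for some unit eigenvector $w$.*

*The leading coefficient in (4) is positive if $d=0$. After replacing $\omega_s$ by $\omega_s+\xi$, for almost every $\xi\in\mathbb R^{n-1}$, it is positive for all simple eigenvalues of the cavity.*

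Note that $\mu$ is automatically simple if $m=1$, if $n=2$, or if $d=0$. For $d=0$ one has $|c_-(\widetilde P_w)|^2=c_-(1)^2\sum_i|\partial_\nu v_i(p)|^2$.

For closed straight tubes, the decomposition of $X$ and real shifts of order $\varepsilon^{n+2d}$ appear in [AO]. The correction from $P_w$ to $\widetilde P_w$, which matters only for multiple eigenvalues, does not appear there. The main new assertion of Theorem B is (4).

**Example.** Take the planar neck of [MN], with section $(-\varepsilon,\varepsilon)$, and suppose it is orthogonal to the wall at both ends. If $\lambda_0$ is simple and $\partial_\nu u_0(p)\neq0$, then
$$|\operatorname{Im}\rho|\sim\frac{256}{\pi^2e^4}\,F(\delta_q)\,|\partial_\nu u_0(p)|^2\,\varepsilon^4e^{-\pi L/\varepsilon}.\tag{5}$$

### 1.4. A lower bound for every resonance

The coefficient in (4) can vanish, for example by symmetry. In that case we do not obtain an equivalent of the width, but the following bounds hold.

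**Theorem C.** *For every smooth neck and every eigenvalue $\lambda_0$ there is $C$ such that, for small $\varepsilon$, all resonances near $\lambda_0$ satisfy*
$$e^{-C/\varepsilon}\le|\operatorname{Im}\rho|\le C\varepsilon^{2n}e^{-2S/\varepsilon}.$$
*For $n=2$, moreover:*

1. *The resonance labelled $(d,\mu)$ satisfies $\liminf\varepsilon\log|\operatorname{Im}\rho|\ge-2(d+1)S$.*
2. *If $\lambda_0$ is simple and $\gamma$ is orthogonal to $\Gamma_-$ at $p$, then $\liminf\varepsilon\log|\operatorname{Im}\rho|\ge-4S$, whatever $d$ is.*
3. *This is sharp. Suppose in addition that $\gamma$ is straight, that $\mathcal C$, $\mathcal E$ and the neck are symmetric about its line, and that $u_0$ is odd. Then $\varepsilon\log|\operatorname{Im}\rho|\to-4S$.*

**Method.** We reduce the problem exactly to an equation on $\Gamma$. In this equation every error that reaches the exterior carries the factor $\tau$, however small $\tau$ is. This replaces the Carleman estimates of [MN, DGM1]. Positivity was already used in [DGM1], and the small volume of a neighbourhood of the neck in [DGM2]. The proof of Theorem C uses a compactness argument in the spirit of L. Simon's three-annulus lemma.

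## 2. Proof of Theorem A

### 2.1. The Green function of the neck

For $|z|\le\Lambda$ and $f\in L^\infty(\Gamma)$, let $g=G(z)f\in H_0^1(D)$ be the solution of
$$\int_D(\nabla g\cdot\nabla\psi-zg\psi)=\int_\Gamma f\psi\qquad(\psi\in H^1_0(D)).\tag{6}$$
This problem is uniformly coercive, since $|z|\|g\|^2\le\frac12\|\nabla g\|^2$. Extend $g$ by zero and put $T(z)f=g|_\Gamma$.

The function $T(z)f$ vanishes off the mouths and depends only on the values of $f$ on the mouths. The operator $T_{+-}$ is one of the four blocks of $T$. Norms of these operators are taken from $\|\cdot\|_M$ to $L^1(\Gamma)$.

**Lemma 1.** *The number $\kappa=\int_\Gamma T(\Lambda)1$ tends to $0$. For $z\in\mathbb D$, real $\lambda\in\mathbb D$ and small $\varepsilon$,*
$$\|T(z)\|\le\kappa,\qquad\|T_{+-}(z)\|\le\tau(\operatorname{Re}z),\qquad0<\tau(\lambda)\le\kappa,$$
$$\|T_{+-}(z)-T_{+-}(\lambda)\|\le\big(\tau(\lambda)^{-2|z-\lambda|}-1\big)\tau(\lambda)+\tau(\lambda)^2.\tag{7}$$

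*Proof.* The functions $G(\Lambda)1$ are bounded in $H^1(\mathbb R^n)$. In $W$ they vanish outside $N_\varepsilon$, so they tend weakly to $0$ in $H^1(W)$. Compactness of the trace gives $\kappa\to0$.

Write $G_z=\int_0^\infty e^{zt}\mathsf h_t\,dt$, where $\mathsf h_t\ge0$ is the Dirichlet heat kernel of $D$. Then $|G_z|\le G_{\operatorname{Re}z}\le G_\Lambda$, which gives the upper bounds in the first line. Since $\Omega_\varepsilon$ is connected, some component of $D$ meets both mouths. Hence $\tau>0$.

With $\delta=|z-\lambda|$ and any $t_0\ge0$, we have
$$|e^{zt}-e^{\lambda t}|\le(e^{\delta t_0}-1)e^{\lambda t}+e^{-t_0}e^{\Lambda t}\qquad(t\geq 0),$$
because $\lambda+\delta+1\le\Lambda$. Integrate against $\mathsf h_t$, take $t_0=2\log(1/\tau(\lambda))$, and use $\tau(\Lambda)\le\kappa\le1$. This gives (7). ∎

### 2.2. An exact reduction

Let $\Pi$ be the orthogonal projection on $X$, and put
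$$\Theta\phi=\sum_iv_i\int_{\Gamma_-}\phi\,\partial_\nu v_i .$$
Let $K_-(z)$ be the Poisson operator of $-\Delta-z$ in $\mathcal C$. Green's formula gives $\Pi K_-(z)=(\lambda_0-z)^{-1}\Theta$, while $(1-\Pi)K_-(z)$ is holomorphic on $\mathbb D$.

Let $K(z)$ be $(1-\Pi)K_-(z)$ in $\mathcal C$ and $K_+(z)$ in $\mathcal E$. In $\mathcal C$ we have $(-\Delta-z)K(z)\phi=-\Theta\phi$. So the outgoing solutions in $\mathcal C\cup\mathcal E$ with trace $\phi$ are exactly
$$u=v+K(z)\phi,\qquad v\in X,\qquad(\lambda_0-z)v=\Theta\phi.\tag{8}$$

Given a function $u$, let $u^\circ$ solve $-\Delta u^\circ=zu^\circ$ in $U$, with $u^\circ=u$ on $\partial U\setminus\Gamma$ and $u^\circ=0$ on $\Gamma$. Put $\mathcal N(z)u=\partial_\nu u^\circ|_\Gamma$. For $v\in X$ we have $\mathcal N(\lambda_0)v=\partial_\nu v$. Hence, for $u$ as in (8),
$$\mathcal N(z)u=\partial_\nu v+R(z)\phi,\qquad R(z)=\mathcal N(z)K(z)+\frac{\mathcal N(z)-\mathcal N(\lambda_0)}{\lambda_0-z}\,\Theta .$$
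The operator $R(z)$ is holomorphic in $z$, is independent of $\varepsilon$, and does not couple $\Gamma_-$ with $\Gamma_+$. By elliptic regularity it is bounded from $L^1(\Gamma)$ to $C(\Gamma)$, since $\partial U\setminus\Gamma$ is at positive distance from $\Gamma$.

**Lemma 2.** *Resonant states at $z\in\mathbb D$ correspond to nonzero solutions of*
$$f=\partial_\nu v+R(z)\phi,\qquad\phi=T(z)f,\qquad(\lambda_0-z)v=\Theta\phi.\tag{9}$$
*The state is given by (8) in $\mathcal C\cup\mathcal E$ and by $G(z)f$ in $N_\varepsilon$.*

*Proof.* Let $u$ be as in (8), and let $f=\mathcal N(z)u$. Extend $u^\circ$ by zero to $D$. For $\psi\in H_0^1(D)$,
$$\int_D(\nabla u^\circ\cdot\nabla\psi-zu^\circ\psi)=-\int_\Gamma f\psi .$$
If $u$ is a resonant state, then $u-u^\circ\in H^1_0(D)$ therefore solves (6). So $u-u^\circ=G(z)f$, which gives (9).

Conversely, assume (9) and define $u$ as stated. In $U$, the functions $u-u^\circ$ and $G(z)f$ solve the same Dirichlet problem. Thus $u=u^\circ+G(z)f$ throughout $D$. It follows that $u$ satisfies the boundary condition and solves the equation in $D$, as well as in $\mathcal C\cup\mathcal E$. ∎

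By Lemma 1, the first two equations of (9) determine $f=(1-RT)^{-1}\partial_\nu v$, and
$$\|f-\partial_\nu v\|_M\le C\kappa\|\partial_\nu v\|_M.\tag{10}$$
In particular, a resonant state is determined by $z$ and $v$, and $v\ne0$. The resonances in $\mathbb D$ are the zeros of $\det(\lambda_0-z-\mathcal M(z))$, where
$$\mathcal M(z)=\Theta\,T(z)\big(1-R(z)T(z)\big)^{-1}\partial_\nu:X\to X .$$
Since $\mathcal M=O(\kappa)$, Rouché's theorem gives exactly $m$ zeros, all within $O(\kappa)$ of $\lambda_0$.

### 2.3. The width formula

Take a solution of (9) with $z=\rho$ and $\|v\|=1$. Write $\tau=\tau(\lambda)$ and $\phi_+=\phi|_{\Gamma_+}$.

By (6) and Lemma 1, $\|G(\rho)f\|_{H^1}^2=O(\kappa)$. So $\phi\to0$ in $H^{1/2}(\Gamma)$, and $\|u\|_{L^2(\Omega_\varepsilon\cap\mathbb B)}\to1$. The imaginary part of Green's formula on $\Omega_\varepsilon\cap\mathbb B$ now gives
$$|\operatorname{Im}\rho|=(1+o(1))\,F_\rho(\phi_+).\tag{11}$$

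On $\Gamma_+$ we have $f=R\phi_+$, so
$$\phi_+=T_{+-}(\rho)f+T_{++}(\rho)R\phi_+ .$$
The last term has $L^1$ norm at most $C\kappa\|\phi_+\|_{L^1}$ and can be absorbed. With (10) we obtain
$$\|\phi_+\|_{L^1}\le2\tau\|\partial_\nu v\|_M,\qquad\|\phi_+-T_{+-}(\rho)\partial_\nu v\|_{L^1}\le C\kappa\tau\|\partial_\nu v\|_M.\tag{12}$$

By (11) and (12), $|\rho-\lambda|=O(\tau^2)$. Hence (7) gives $\|T_{+-}(\rho)-T_{+-}(\lambda)\|=o(\tau)$. The kernel of $F_\rho$ converges uniformly to that of $F$, so (2) follows. The assertion about replacing $\lambda$ by $\lambda_0$ also follows from (7).

In case 1, the measures $\tau^{-1}T_{+-}(\lambda)\partial_\nu u_0$ have bounded mass and converge weakly to $\partial_\nu u_0(p)\delta_q$. This proves 1.

In case 2, these measures are positive, with masses in a fixed compact subset of $(0,\infty)$. By (1) and weak compactness, $F$ is bounded above and below by positive constants on such measures. Thus $|\operatorname{Im}\rho|\asymp\tau^2$.

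### 2.4. The escape probability

We have $\mathbf P_\varepsilon=H(x_0)$, where $H$ is harmonic in $\Omega_\varepsilon\cap\mathbb B$ with boundary values $1$ on $\partial\mathbb B$ and $0$ on $\partial\Omega_\varepsilon$. As in Lemma 2, now with $z=0$,
$$H|_\Gamma=T(0)f,\qquad f=\partial_\nu H^\circ\ge0 .$$

In $\mathcal E\cap\mathbb B$, the function $H$ lies between $1$ and the corresponding function for the wall without a neck. So $f\asymp1$ on $\Gamma_+$, by Hopf's lemma. The Poisson formula in $\mathcal C$ gives $f\le C\int_{\Gamma_-}H$ on $\Gamma_-$, and also $H(x_0)\asymp\int_{\Gamma_-}H$. Therefore
$$c\,\tau(0)\le\int_{\Gamma_-}H\le C\tau(0)+C\kappa\int_{\Gamma_-}H,$$
and $\mathbf P_\varepsilon\asymp\tau(0)$.

Hölder's inequality in the heat kernel representation, with $\tau(\Lambda)\le1$, gives
$$\tau(0)\le\tau(\lambda)\le\tau(0)^{1-\lambda/\Lambda}.$$
Neither $\rho$ nor $\mathbf P_\varepsilon$ depends on $\Lambda$, and $\Lambda$ can be taken arbitrarily large by decreasing $r$. Hence $|\operatorname{Im}\rho|=\mathbf P_\varepsilon^{2+o(1)}$.

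For $n=2$, the theorem of Cranston and McConnell [CM] bounds the expected lifetime of conditioned Brownian motion in any domain by a universal constant times its area. In terms of Green functions,
$$\int_DG_0(x,x')G_0(x',y)\,dx'\le C|D|\,G_0(x,y).$$
For small $r$, the Neumann series then gives $G_\lambda\le2G_0$. So $\tau(\lambda)\asymp\tau(0)$, which completes the proof of Theorem A. ∎

## 3. Proof of Theorem B

### 3.1. The junction

The domain $J_-$ is Lipschitz, by transversality. Let $\mathcal H$ be the space of functions in $H^1_{\rm loc}(\mathbb R^n)$ that have gradient in $L^2$ and vanish outside $J_-$.

A fixed fraction of every large centred ball or dyadic annulus lies outside $J_-$. Poincaré's inequality therefore gives $\|V/(1+|x|)\|\le C\|\nabla V\|$ on $\mathcal H$. Consequently $C_c^\infty(J_-)$ is dense in $\mathcal H$, and $V_P$ exists and is unique by the Lax–Milgram theorem. Moreover
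$$Q(P,P')=\int_{\partial\mathbb H}V_P\overline{P'}.\tag{13}$$

Extend polynomials on $\partial\mathbb H$ to be constant in the normal direction. We write $f_\varepsilon\rightsquigarrow P$ if $f_\varepsilon(x)-P((x-p)/\varepsilon)\to0$ uniformly on $M_-$ and $f_\varepsilon\to0$ uniformly on $M_+$.

**Lemma 3.** *Let $f_\varepsilon\rightsquigarrow P$ and $z_\varepsilon\in\mathbb D$. Put $V_\varepsilon(x)=\varepsilon^{-1}(G(z_\varepsilon)f_\varepsilon)(p+\varepsilon x)$. Then $\nabla V_\varepsilon\to\nabla V_P$ in $L^2(\mathbb R^n)$. If also $f'_\varepsilon\rightsquigarrow P'$, then*
$$\varepsilon^{-n}\int_\Gamma\overline{f'_\varepsilon}\,T(z_\varepsilon)f_\varepsilon\to Q(P,P').$$

*Proof.* After rescaling, (6) reads $\mathfrak a_\varepsilon(V_\varepsilon,\psi)=\ell_\varepsilon(\psi)$. Here
$$\mathfrak a_\varepsilon(V,\psi)=\int(\nabla V\cdot\nabla\bar\psi-\varepsilon^2z_\varepsilon V\bar\psi),$$
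and $\ell_\varepsilon(\psi)$ is the integral of $f_\varepsilon\bar\psi$ over the rescaled mouths.

Poincaré's and the trace inequality on a fixed ball around each rescaled mouth give $|\ell_\varepsilon(\psi)|\le C\|\nabla\psi\|$. The outer mouth contributes only $o(1)\|\nabla\psi\|$. So $V_\varepsilon$ is bounded in energy and in $H^1_{\rm loc}$.

Compact subsets of $J_-$ eventually lie in $(D-p)/\varepsilon$, and compact sets disjoint from $\overline{J_-}$ eventually lie outside it. Hence every weak limit of $V_\varepsilon$ belongs to $\mathcal H$ and equals $V_P$.

The rescaled surfaces $\Gamma_-$ converge locally smoothly to $\partial\mathbb H$. Compactness of the trace gives the last assertion of the lemma, and likewise $\ell_\varepsilon(V_\varepsilon)\to Q(P,P)$. For $\psi\in C_c^\infty(J_-)$, coercivity now yields
$$\tfrac12\|\nabla(V_\varepsilon-\psi)\|^2\le|\ell_\varepsilon(V_\varepsilon-\psi)-\mathfrak a_\varepsilon(\psi,V_\varepsilon-\psi)|\longrightarrow\|\nabla(V_P-\psi)\|^2 .$$
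The right side can be made arbitrarily small. ∎

### 3.2. Transmission through the neck

In the coordinates $(s,\eta)$, with $h=1-\varepsilon k(s)\cdot\eta$,
$$\varepsilon^2\Delta=h^{-1}\varepsilon\partial_s\,h^{-1}\varepsilon\partial_s+h^{-1}\nabla_\eta\cdot h\nabla_\eta.\tag{14}$$

We shall repeatedly use the following *local compactness*. Rescale a piece of the neck of length $O(\varepsilon)$ that lies in $W$ and whose position tends to $s$. Identify its sections with $\omega_s$ by the given diffeomorphisms. The coefficients of the equation then converge smoothly to those of Laplace's equation on $\mathbb R\times\omega_s$. So bounded families of solutions have subsequences that converge smoothly, up to the lateral boundary, on shorter pieces.

**Lemma 4.** *If $f_\varepsilon\rightsquigarrow P$, then*
$$\int_{\Gamma_+}T_{+-}(\lambda_0)f_\varepsilon=\big(A\,c_-(P)+o(1)\big)\,\varepsilon^ne^{-S/\varepsilon}.$$

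*Proof.* We may assume that $f_\varepsilon$ is real and vanishes on $\Gamma_+$.

*Barriers.* By (14),
$$e^{S(s)/\varepsilon}\,\varepsilon^2(\Delta+\lambda_0)\,e^{-S(s)/\varepsilon}=L_0+\varepsilon L_1+\varepsilon^2L_2+O(\varepsilon^3),$$
where
$$L_0=\Delta_\eta+\alpha^2,\qquad L_1=-2\alpha\partial_s-\alpha'+2\alpha^2k\cdot\eta-k\cdot\nabla_\eta .$$
Since $\int\varphi_s\partial_s\varphi_s=0$ and $\int\varphi_s\nabla_\eta\varphi_s=0$, every function $a(s)$ satisfies
$$\int_{\omega_s}\varphi_sL_1(a\varphi_s)=-2\alpha a'-\alpha'a+2\alpha^2(k\cdot\bar\eta)\,a.\tag{15}$$
This vanishes for
$$a(s)=\sqrt{\alpha(0)/\alpha(s)}\;\exp\int_0^s\alpha\,k\cdot\bar\eta .$$

With $b_0=a\varphi_s$ we can therefore solve $L_0b_1=-L_1b_0$ with Dirichlet conditions, smoothly in $s$. For either choice of sign, we can add to $b_1$ a term $a_1(s)\varphi_s$ so that
$$L_0b_2=-L_1b_1-L_2b_0\mp1$$
is solvable with Dirichlet conditions. Indeed, by (15) the solvability condition is a linear differential equation for $a_1$.

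The functions $B^\pm=e^{-S(s)/\varepsilon}(b_0+\varepsilon b_1+\varepsilon^2b_2)$ vanish on the lateral boundary and satisfy
$$(-\Delta-\lambda_0)B^\pm=e^{-S(s)/\varepsilon}(\pm1+O(\varepsilon)),\qquad B^\pm=e^{-S(s)/\varepsilon}a\varphi_s\,(1+O(\varepsilon)).$$
The second relation uses Hopf's lemma for $\varphi_s$. Thus $B^+$ is a supersolution and $B^-$ is a subsolution. Reversing the arc gives a supersolution
$$\widetilde B=e^{-(S-S(s))/\varepsilon}\,\tilde a\varphi_s\,(1+O(\varepsilon)),\qquad\tilde a(s)=\sqrt{\alpha(L)/\alpha(s)}\;\exp\int_s^L\alpha\,k\cdot\bar\eta .$$

*Comparison.* Put $g_-=G(\lambda_0)f_\varepsilon$ and $c=c_-(P)$, and fix $\delta>0$. By (3), for a sufficiently large fixed $t_1$,
$$|e^{\alpha(0)t_1}V_P(t_1,\cdot)-c\varphi_0|\le\tfrac\delta2\,\varphi_0 .$$
Lemma 3 and local compactness give $|g_-/(\varepsilon B^\pm)-c|\le\delta$ on the section $s=\varepsilon t_1$, for small $\varepsilon$. They also give $g_-/(\varepsilon\varphi_s)\to0$ uniformly on the section $s=L-\varepsilon t_1$, because the energy of $V_\varepsilon$ near that section tends to zero.

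The maximum principle holds for $-\Delta-\lambda_0$ on subdomains of $D$. Between the two sections it gives
$$(c-\delta)B'-\delta\widetilde B\ \le\ g_-/\varepsilon\ \le\ (c+\delta)B''+\delta\widetilde B .$$
Here $B',B''\in\{B^+,B^-\}$ are chosen so that $(c-\delta)B'$ is a subsolution and $(c+\delta)B''$ is a supersolution.

Choose $s_*$ with $S(s_*)=S/2$, and write $s=s_*+\varepsilon t$. For bounded $t$, the functions $\widetilde B$ and $B^\pm$ are comparable. Since $\delta$ is arbitrary,
$$\varepsilon^{-1}e^{S/2\varepsilon}g_-\to c_-(P)\,a(s_*)\,e^{-\alpha(s_*)t}\varphi_{s_*}$$
locally uniformly, and hence locally in $C^1$. The same argument from the other end, for $g_+=G(\lambda_0)1_{\Gamma_+}$, gives
$$\varepsilon^{-1}e^{S/2\varepsilon}g_+\to c_+(1)\,\tilde a(s_*)\,e^{\alpha(s_*)t}\varphi_{s_*}.$$

*Conclusion.* Green's formula on the part of $D$ beyond the section $s=s_*$ gives
$$\int_{\Gamma_+}g_-=\varepsilon^{n-1}\int_{\omega_{s_*}}h^{-1}(g_-\partial_sg_+-g_+\partial_sg_-)\,d\eta .$$
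Insert the two limits and use $2\alpha a\tilde a\,c_+(1)=A$. ∎

### 3.3. The resonant states

First we check that $X=\bigoplus Y_d$. If $\partial_\nu v$ vanishes to infinite order at $p$, the equation shows that all derivatives of $v$ vanish at $p$. A nonzero harmonic function that vanishes on a smooth piece of the boundary cannot vanish to infinite order at a point of that piece [AE]. Applying this to $e^{\sqrt{\lambda_0}\,x_{n+1}}v$ gives $v=0$.

Choose the real orthonormal basis with $v_i\in Y_{d_i}$. Write $P_i=P_{v_i}$ and $Q_{ij}=Q(P_i,P_j)$. The $P_i$ are linearly independent, and $\varepsilon^{-d_i}\partial_\nu v_i\rightsquigarrow P_i$. By (10) and Lemma 3,
$$\mathcal M_{ij}(z)=\varepsilon^{n+d_i+d_j}(Q_{ij}+o(1))$$
uniformly on $\mathbb D$.

Fix $d$ with $Y_d\ne0$. Substitute $z=\lambda_0-\varepsilon^{n+2d}\zeta$ and $v=\sum\varepsilon^{d-d_j}x_jv_j$. The equation $(\lambda_0-z)v=\mathcal M(z)v$ becomes
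$$\zeta\,\varepsilon^{2(d-d_i)}x_i=\sum_j(Q_{ij}+o(1))\,x_j.\tag{16}$$
Multiply the rows with $d_i>d$ by $\varepsilon^{2(d_i-d)}$. The system then converges, locally uniformly in $\zeta$, to
$$(Qx)_i=0\ \ (d_i<d),\qquad(Qx)_i=\zeta x_i\ \ (d_i=d),\qquad\zeta x_i=0\ \ (d_i>d).$$

The operator $Q_d$ is the Schur complement obtained by eliminating the variables with $d_i<d$. So the limiting determinant is a nonzero constant times a power of $\zeta$ times $\det(\zeta-Q_d)$. Hurwitz's theorem gives zeros $\zeta\to\mu$ for each eigenvalue $\mu$ of $Q_d$, with its multiplicity. As $d$ varies, this accounts for all $m$ resonances.

Now take a resonance labelled $(d,\mu)$ and a unit solution $x$ of (16). Pass to a subsequence along which $x$ converges. The limit solves the limiting system. Hence, for the limit, $w=\sum_{d_j=d}x_jv_j$ is nonzero, $Q_dw=\mu w$, and $\sum x_jP_j=\widetilde P_w$. Also, (16) gives $x_j=O(\varepsilon^{2(d_j-d)})$ for $d_j>d$, so $v\to w$. After renormalizing,
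$$\|v\|=\|w\|=1,\qquad\varepsilon^{-d}\partial_\nu v\rightsquigarrow\widetilde P_w,\qquad\varepsilon^{-d}f\rightsquigarrow\widetilde P_w\ne0.\tag{17}$$

### 3.4. End of the proof

Lemma 4 with $P=1$ gives $\tau(\lambda_0)\asymp\varepsilon^ne^{-S/\varepsilon}$. Since $\rho-\lambda_0=O(\varepsilon^n)$ and $n\ge2$, we may use (2) with $\lambda_0$ in place of $\lambda$. The measures
$$\varepsilon^{-n-d}e^{S/\varepsilon}\,T_{+-}(\lambda_0)\partial_\nu v$$
have bounded total variation, and their supports shrink to $q$. By (17) and Lemma 4, they converge weakly to $Ac_-(\widetilde P_w)\delta_q$. This proves (4) along the subsequence. If $\mu$ is simple, the coefficient does not depend on the subsequence.

If $d=0$, then $\widetilde P_w$ is a nonzero constant, so the coefficient is positive.

Now let $\lambda_0$ be simple and $P=P_{u_0}$. Translating the sections by $\xi$ translates $J_-$ by a vector $\xi'\in\partial\mathbb H$, and $\xi\mapsto\xi'$ is a linear isomorphism. So $c_-(P)$ is replaced by $c_-(P(\cdot+\xi'))$. This is a polynomial in $\xi'$ with nonzero leading part $c_-(1)P(\xi')$, so it vanishes only on a null set. There are countably many eigenvalues, and Theorem B follows. ∎

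*Proof of (5).* The map
$$\zeta\mapsto\frac2\pi\Big(\sqrt{\zeta^2-1}+\arcsin\frac1\zeta\Big)$$
sends the upper half-plane conformally onto the junction. The sum of $V_1$ and $1_{\mathbb H}\operatorname{dist}(\cdot,\partial\mathbb H)$ is $\frac2\pi\operatorname{Im}\zeta$. As $y\downarrow0$, the point $\zeta=iy$ is sent to the axis of the neck at depth
$$t=\tfrac2\pi\big(\log(2/y)-1\big)+o(1).$$
Since $\varphi_0(\eta)=\cos(\pi\eta/2)$, this gives $c_\pm(1)=4/(\pi e)$. Hence $Ac_-(1)=16/(\pi e^2)$. ∎

## 4. Proof of Theorem C

The upper bound follows from Theorem B. For the lower bounds it suffices to work along subsequences, so we assume (17) and write $P=\widetilde P_w$.

For any polynomial $P\ne0$, some coefficient in (3) is nonzero. Otherwise $V_P$ would vanish in $J_-\setminus\overline{\mathbb H}$ by analyticity, and (13) would give $Q(P,P)=0$. Let $\alpha_P$ be the least $\alpha_j(0)$ with $c_j(P)\ne0$. It is bounded on the nonzero elements of any finite-dimensional space of polynomials, because the decreasing subspaces $\{c_1=\dots=c_j=0\}$ have zero intersection.

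Call $\beta:[0,L]\to(0,\infty)$ *admissible* if:

- it is right-continuous, and continuous except for finitely many upward jumps in $(0,L)$;
- the closure of its graph meets none of the graphs of the $\alpha_j$;
- $\beta(0)>\alpha_P$.

**Proposition 5.** *If $\beta$ is admissible, then $\liminf\varepsilon\log|\operatorname{Im}\rho|\ge-2\int_0^L\beta$.*

*Proof.* Fix $t_0$ large. For $t_0\le t\le L/\varepsilon-t_0$, let $O_t$ be the part of $\Omega_\varepsilon\cap\mathbb B$ beyond the section $s=\varepsilon t$. It contains $\mathcal E\cap\mathbb B$. For the resonant state $u$, put
$$E(t)=\varepsilon^{-n-2d}\int_{O_t}|\nabla u|^2 .$$

**Step 1: uniform decay.** Apply Poincaré's inequality on the sections of the neck. Apply also Poincaré's and the trace inequality on a ball of radius $C\varepsilon$ about $q$, on a fixed fraction of which $u$ vanishes. Since $u=K_+(\rho)\phi_+$ in $\mathcal E$, we get
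$$\|\phi_+\|_{L^2}^2+\|u\|^2_{L^2(O_t)}+\int_{\partial\mathbb B}|u\,\partial_ru|\le C\varepsilon\int_{O_t}|\nabla u|^2.\tag{18}$$

Test the equation with $\chi\bar u$, where $\chi$ increases from $0$ to $1$ between the sections $t$ and $t+1$. This gives
$$E(t+1)\le C\big(E(t)-E(t+1)\big)+C\varepsilon E(t).$$
So there is $\theta<1$, independent of $t$ and of small $\varepsilon$, such that
$$E(t+1)\le\theta E(t)\qquad(t_0\le t\le L/\varepsilon-t_0-1).\tag{19}$$

**Step 2: limits inside the neck.** Suppose that $t_\varepsilon\ge t_0$, $\varepsilon t_\varepsilon\to s$ and $L/\varepsilon-t_\varepsilon\to\infty$. Rescale $u$ at the section $t_\varepsilon$, and normalize its energy beyond that section to be $1$.

By local compactness, a subsequence converges to a harmonic function on $(0,\infty)\times\omega_s$. The limit vanishes on the lateral boundary and has energy at most $1$, so it contains only decaying modes. By (19), no energy is lost at infinity. Therefore, for every $x>0$,
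$$\frac{E(t_\varepsilon+x)}{E(t_\varepsilon)}\to\mathsf e(x)=\sum_j\pi_je^{-2\alpha_j(s)x},\qquad\pi_j\ge0,\quad\sum_j\pi_j\le1.\tag{20}$$

**Step 3: slow decay propagates.** We claim that there is $t_1\ge t_0+3$ such that, for small $\varepsilon$ and $t_0\le t\le L/\varepsilon-t_1$,
$$E(t+1)\ge e^{-2\beta(\varepsilon t)}E(t)\ \Longrightarrow\ E(t+2)\ge e^{-2\beta(\varepsilon t+\varepsilon)}E(t+1).\tag{21}$$

Otherwise there is a sequence of counterexamples to which Step 2 applies. We may assume that $\beta(\varepsilon t_\varepsilon)\to b$. By admissibility, $b\ne\alpha_j(s)$ for all $j$. Put $y=e^{-2b}$. Since $\beta$ jumps only upward, we have $\mathsf e(1)\ge y$ and $\mathsf e(2)\le y\,\mathsf e(1)$. Hence
$$\sum_j\pi_j\big(e^{-2\alpha_j(s)}-y\big)^2\le\mathsf e(2)-2y\,\mathsf e(1)+y^2\le0 .$$
So all $\pi_j$ vanish, which contradicts $\mathsf e(1)\geq y>0$. This proves (21).

For fixed $t$, Lemma 3, (17) and (19) give
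$$E(t)\to\sum_j\alpha_j(0)\,|c_j(P)|^2e^{-2\alpha_j(0)t}>0 .$$
As $\beta(0)>\alpha_P$, the hypothesis of (21) holds at some large fixed $t$, for small $\varepsilon$. Iterating, we reach $t_*\in(L/\varepsilon-t_1-1,\,L/\varepsilon-t_1]$ with
$$E(t_*)\ge\exp\Big(-\frac{2\int_0^L\beta+o(1)}\varepsilon\Big),\qquad E(t_*+1)\ge cE(t_*).\tag{22}$$

**Step 4: the exit.** Rescale $u|_{O_{t_*}}$ at $q$ by setting
$$Z_\varepsilon(x)=\varepsilon^{-d-1}E(t_*)^{-1/2}\,u(q+\varepsilon x).$$
These functions have energy $1$. A subsequence converges, locally weakly in $H^1$, to a finite-energy harmonic function $Z$ on $J_+$ with its tube cut off at a finite distance.

By (19) and (22), the energy of $Z_\varepsilon$ between the sections $t_*+1$ and $t_*+2$ is at least $(1-\theta)c$. By local compactness, $Z\ne0$.

The trace of $Z$ on the mouth is not zero. Otherwise $Z$ would be a finite-energy harmonic function with zero boundary values on a half-space. It would vanish there, and hence everywhere by analyticity. This compactly supported trace therefore has a nonzero moment, of order $l$, say.

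Use the projection on the tangent plane at $q$ as a coordinate $y$ on $\Gamma_+$. Put
$$I_\sigma=\int_{\Gamma_+} y^\sigma\phi_+,\qquad I=\max_{|\sigma|\le l}|I_\sigma| .$$
By compactness of the trace,
$$\|\phi_+\|_{L^1}\asymp\varepsilon^{n+d}E(t_*)^{1/2},\qquad I\ge c\,\varepsilon^l\|\phi_+\|_{L^1}.$$
Taylor's formula gives, for $\psi\in C^{l+1}(\Gamma_+)$,
$$\frac1I\int\phi_+\psi=\sum_{|\sigma|\le l}\frac{I_\sigma}{I}\,\frac{\partial^\sigma\psi(0)}{\sigma!}+O\big(\varepsilon\|\psi\|_{C^{l+1}}\big).$$
So, along a further subsequence, $\phi_+/I$ converges in $(C^{l+1})^*$ to a nonzero distribution supported at $q$. By (1) and (11),
$$|\operatorname{Im}\rho|\ge cI^2\ge c'\varepsilon^{2(n+d+l)}E(t_*).$$
Every sequence has a subsequence on which such a bound holds. With (22), this proves the proposition. ∎

### The general lower bound

It remains to find an admissible function. By the min–max principle, there is $C_0$ such that
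$$|\log\alpha_j(s)-\log\alpha_j(s')|\le C_0|s-s'|\qquad\text{for all }j .$$
Start from $\beta(s)=\beta_0e^{(C_0+1)s}$. Choose $\beta_0$ larger than $\alpha_P$ for all nonzero $P$ in the span of $P_1,\dots,P_m$, and such that $\beta$ equals no $\alpha_j$ at $s=0$ or $s=L$.

Each ratio $\beta/\alpha_j$ is strictly increasing, and $\alpha_j\to\infty$ uniformly. So there are only finitely many crossing points, and at each of them $\beta$ crosses from below. Lower $\beta$ slightly just before each crossing, and raise it slightly from the crossing on, in a small neighbourhood. The result is admissible, and Proposition 5 gives $|\operatorname{Im}\rho|\ge e^{-C/\varepsilon}$.

### The planar statements

For $n=2$ we have $\alpha_j=j\alpha$. If $\alpha_P\le j\alpha(0)$, then $(j+\delta)\alpha$ is admissible for $0<\delta<1$. Hence
$$\alpha_P\le j\alpha(0)\ \Longrightarrow\ \liminf\varepsilon\log|\operatorname{Im}\rho|\ge-2jS.\tag{23}$$

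*Proof of 1.* The polynomial $P$ has degree $d$. Let $\widehat P$ be the harmonic polynomial of degree $d+1$ with $\widehat P=0$ and $\partial_\nu\widehat P=P$ on $\partial\mathbb H$. Then $Z=V_P+1_{\mathbb H}\widehat P$ is nonzero and harmonic in $J_-$. It vanishes on the boundary, tends to zero down the tube, and is $O(|x|^{d+1})$ at infinity in $\mathbb H$.

Map $J_-$ conformally onto $\{\operatorname{Im}\zeta>0\}$, sending the end of the tube to $0$ and the end of $\mathbb H$ to $\infty$. By Schwarz reflection, $|\zeta|\asymp e^{-\alpha(0)t}$ far down the tube, and $|\zeta|\asymp|x|$ far out in $\mathbb H$.

By reflection and Liouville's theorem, $Z$ is a nonzero harmonic polynomial in $\zeta$ of degree at most $d+1$. It therefore vanishes to order at most $d+1$ at $\zeta=0$. Thus $\alpha_P\le(d+1)\alpha(0)$, and (23) applies.

*Proof of 2.* Here $P$ is a multiple of $\eta^d$, and we may take $P=\eta^d$. The junction is symmetric about the line $\eta=\eta_0$, where $\eta_0$ is the midpoint of $\omega_0$. There are three cases.

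- If $d$ is even, then $P\ge0$, so $c_1(P)>0$.
- If $d$ is odd and $\eta_0\ne0$, then the even part of $P$ about $\eta_0$ has the strict sign of $\eta_0$. The odd part does not contribute to $c_1$, so $c_1(P)\ne0$.
- If $d$ is odd and $\eta_0=0$, then $V_P$ is odd. By the maximum principle it is positive for $\eta>0$, so $c_2(P)\ne0$.

In each case (23) applies with $j=2$.

*Proof of 3.* A resonant state at $\rho$ is determined by its projection $v$, so $u$ is odd. The limits in Step 2 are then odd, and $\pi_1=0$ in (20). Hence $\mathsf e(1)\le e^{-4\alpha(s)}$.

Arguing by contradiction as in Step 3, we find for each $\delta>0$ a number $t_1$ such that, for small $\varepsilon$,
$$E(t+1)\le e^{-4\alpha(\varepsilon t)+\delta}E(t)\qquad(t_0\le t\le L/\varepsilon-t_1).$$
We have $E(t_0)=O(1)$. By (11) and (18), $|\operatorname{Im}\rho|\le CE(t)$ for all these $t$. Therefore $\limsup\varepsilon\log|\operatorname{Im}\rho|\le-4S$. Together with statement 2, this completes the proof of Theorem C. ∎

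## References

[AE] V. Adolfsson, L. Escauriaza, *$C^{1,\alpha}$ domains and unique continuation at the boundary*, Comm. Pure Appl. Math. 50 (1997), 935–969.

[AFT] L. Abatangelo, V. Felli, S. Terracini, *Singularity of eigenfunctions at the junction of shrinking tubes, Part II*, arXiv:1302.2865.

[AO] L. Abatangelo, R. Ognibene, *Sharp behavior of Dirichlet–Laplacian eigenvalues for a class of singularly perturbed problems*, arXiv:2301.11729.

[CM] M. Cranston, T. R. McConnell, *The lifetime of conditioned Brownian motion*, Z. Wahrsch. Verw. Gebiete 65 (1983), 1–11.

[DGM1] T. Duyckaerts, A. Grigis, A. Martinez, *Resonance widths for general Helmholtz resonators with straight neck*, Duke Math. J. 165 (2016), 2793–2810.

[DGM2] T. Duyckaerts, A. Grigis, A. Martinez, *Excited resonance widths for Helmholtz resonators with straight neck*, J. Spectr. Theory 10 (2020), 561–580.

[G] R. R. Gadyl'shin, *Existence and asymptotics of poles with small imaginary part for the Helmholtz resonator*, Russian Math. Surveys 52 (1997), 1–72.

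[H] *Helmholtz resonators: degeneration, regularity and expansions*, arXiv:2612.16116.

[HM] P. D. Hislop, A. Martinez, *Scattering resonances of a Helmholtz resonator*, Indiana Univ. Math. J. 40 (1991), 767–788.

[MN] A. Martinez, L. Nédélec, *Optimal lower bound of the resonance widths for the Helmholtz resonator*, arXiv:1402.6493.
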